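\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the curvature inequalities]
{Curvature inequalities for Lagrangian submanifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dillen, Van der Veken and Vrancken found the optimal upper bounds for the
delta-invariants of an $n$-dimensional Lagrangian submanifold of a complex
space form, one for $n_1+\ldots+n_k<n$ and one for $n_1+\ldots+n_k=n$. We write
both bounds as a single inequality
$$\delta(n_1,\ldots,n_k)\leq \frac{n^2}{2}\Big(1-\frac1D\Big)\|H\|^2+bc$$
and derive it from the equation of Gauss by using the Cauchy--Schwarz
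inequality twice. The argument produces the constant $D$ and the conditions for
equality. These conditions yield, in every complex space form, examples with
equality at a point where $H\neq0$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{delta-invariants} of a Riemannian manifold $M^n$ are curvature
functions which go back to work of B.-Y. Chen in the 1990s. There is one of
them, written $\delta(n_1,\ldots,n_k)$, for each tuple of integers with
\begin{equation}\label{tuple}
2\leq n_1\leq\ldots\leq n_k\leq n-1,\qquad N:=n_1+\ldots+n_k\leq n.
\end{equation}
We fix such a tuple throughout the paper and put
$$b:=\frac12\Big(n(n-1)-\sum_{i=1}^k n_i(n_i-1)\Big).$$

Suppose that $M^n$ is a Lagrangian submanifold, with mean curvature vector $H$,
of a complex space form $\tilde M^n(4c)$ of holomorphic sectional curvature
$4c$. Then Chen's inequality \cite{C0} reads
\begin{equation}\label{old}
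\delta(n_1,\ldots,n_k)\leq\frac{n^2(n-N+k-1)}{2(n-N+k)}\|H\|^2+bc.
\end{equation}
It makes the intrinsic geometry of $M^n$ an obstruction to Lagrangian
immersions with small mean curvature. Equality in \eqref{old} forces $H=0$, see
\cite{C1}, and in fact the coefficient of $\|H\|^2$ can be lowered. Oprea
\cite{O} did this for $\delta(2)$ by constrained optimization. Algebraic
treatments of special cases are given in \cite{BDFV}, for $\delta(2)$, and in
\cite{De}, for the Ricci curvature, whose maximum is $\delta(n-1)$.

The general problem was settled by Chen, Dillen, Van der Veken and Vrancken
\cite{CDVV}. For $N<n$ they proved
\begin{equation}\label{first}
\delta(n_1,\ldots,n_k)\leq
\frac{n^2\big(n-N+3k-1-6\sum_{i=1}^k\frac1{n_i+2}\big)}
{2\big(n-N+3k+2-6\sum_{i=1}^k\frac1{n_i+2}\big)}\|H\|^2+bc,
\end{equation}
which Chen and Dillen had stated in \cite{CD} and established in \cite{CD2}
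under the hypothesis $\sum_{i=1}^k\frac1{n_i+2}\leq\frac13$. For $N=n$ they
proved
\begin{equation}\label{second}
\delta(n_1,\ldots,n_k)\leq
\frac{n^2\big(k-1-2\sum_{i=2}^k\frac1{n_i+2}\big)}
{2\big(k-2\sum_{i=2}^k\frac1{n_i+2}\big)}\|H\|^2+bc.
\end{equation}
They also determined the second fundamental form at a point of equality and
showed that both bounds are optimal.

The proof in \cite{CDVV}, the only one we know for general tuples, reduces the
problem to the non-negativity of two families of quadratic forms. The first
family is treated by splitting off eigenvectors of a block matrix, evaluating
minors with a determinant formula and applying Sylvester's criterion. For the
second family the reader is referred to Chen and Dillen, whose argument expands
a long sum of squares, see \cite[Theorem 8.1]{CD2}.

Our purpose is to give a short, self-contained proof of these results. We
complete $(n_1,\ldots,n_k)$ to a partition of $n$ by parts equal to $1$, and we
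write the equation of Gauss in terms of the partial traces of the second
fundamental form over the parts. One chain of inequalities, \eqref{chain}
below, then covers both families of quadratic forms and both cases $N<n$ and
$N=n$ (Theorem~\ref{main}). This gives \eqref{first} and \eqref{second} with
their equality conditions (Corollary~\ref{cases}), and their optimality for
every value of $c$ (Theorem~\ref{sharp}).

\section{Preliminaries}

Let $K$ be the sectional curvature of $M^n$. For a subspace
$L\subseteq T_pM^n$ with orthonormal basis $\{e_B\}$, put
$\tau(L):=\sum_{B<C}K(e_B\wedge e_C)$, and write $\tau:=\tau(T_pM^n)$. By
definition,
$$\delta(n_1,\ldots,n_k)(p):=\max\Big\{\tau-\sum_{i=1}^k\tau(L_i)\Big\},$$
where $(L_1,\ldots,L_k)$ ranges over the compact set of tuples of pairwise
orthogonal subspaces of $T_pM^n$ of dimensions $n_1,\ldots,n_k$.

Let $J$ be the complex structure of $\tilde M^n(4c)$ and
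$\omega=\langle J\cdot,\cdot\rangle$ its K\"ahler form. A submanifold $M^n$ is
\emph{Lagrangian} if $\omega$ restricts to zero on it. In that case $J$ takes
an orthonormal basis $\{e_1,\ldots,e_n\}$ of $T_pM^n$ to one of the normal
space. We write $h$ for the second fundamental form, so that
$H=\frac1n\operatorname{trace}h$, and we put
$$h^A_{BC}:=\langle h(e_B,e_C),Je_A\rangle,\qquad A,B,C\in\{1,\ldots,n\}.$$
We shall use two standard facts: the numbers $h^A_{BC}$ are symmetric in all
three indices, and the equation of Gauss gives
\begin{equation}\label{gauss}
K(e_B\wedge e_C)=c+\sum_A\big(h^A_{BB}h^A_{CC}-(h^A_{BC})^2\big)
\qquad\text{for } B\neq C.
\end{equation}

The first lemma is needed only for optimality. It is the usual construction by
gradient graphs, used for $\mathbb C^n$ in \cite{CD,CDVV}, carried out in a
Darboux chart.

\begin{lemma}\label{exist}
Let the real numbers $a_{ABC}$ be symmetric in $A,B,C\in\{1,\ldots,n\}$. Then
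$\tilde M^n(4c)$ contains a Lagrangian submanifold with $h^A_{BC}=a_{ABC}$ at
some point, in some orthonormal basis.
\end{lemma}

\begin{proof}
Take an orthonormal basis $\{e_A,Je_A\}$ at a point $p\in\tilde M^n(4c)$. By
Darboux's theorem there are coordinates $(x,y)$ centred at $p$ with
$\omega=\sum_A dx_A\wedge dy_A$. After a linear symplectic change,
$\partial_{x_A}=e_A$ and $\partial_{y_A}=Je_A$ at $p$. For a homogeneous cubic
polynomial $f(x)$, the graph $y_A=f_{x_A}$ is Lagrangian, with tangent frame
$\partial_{x_C}+\sum_A f_{x_Ax_C}\partial_{y_A}$. The second derivatives of $f$
vanish at $0$, so differentiating this frame with the ambient connection
$\tilde\nabla$ gives, at $p$,
$$h^A_{BC}=\Gamma_{ABC}+f_{x_Ax_Bx_C},\qquad
\Gamma_{ABC}:=\langle\tilde\nabla_{e_B}\partial_{x_C},Je_A\rangle.$$
The case $f=0$ shows that $\Gamma_{ABC}$ is symmetric. Hence we can take
$f=\frac16\sum(a_{ABC}-\Gamma_{ABC})x_Ax_Bx_C$.
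\end{proof}

The second lemma is the Cauchy--Schwarz inequality in the form we need.

\begin{lemma}\label{cs}
For real numbers $u_1,\ldots,u_q$ and positive weights $w_1,\ldots,w_q$,
$$\sum_i\frac{u_i^2}{w_i}\geq\frac{(\sum_i u_i)^2}{\sum_i w_i},$$
with equality if and only if all the quotients $u_i/w_i$ coincide.
\end{lemma}

\begin{proof}
The two sides differ by $\sum_i w_i(u_i/w_i-\mu)^2$, where
$\mu=\sum_i u_i/\sum_i w_i$.
\end{proof}

\section{The main results}

We begin with the notation. Put $m:=k+n-N$ and $n_i:=1$ for $k<i\leq m$, so
that $n_1+\ldots+n_m=n$. Divide $\{1,\ldots,n\}$ into consecutive \emph{blocks}
$\Delta_1,\ldots,\Delta_m$ of sizes $n_1,\ldots,n_m$. Thus, unlike in
\cite{CDVV}, each index larger than $N$ is a block by itself. We write
$B\not\sim C$ if $B$ and $C$ lie in different blocks, and we define
$$D_\ell:=1+\sum_{\substack{1\leq i\leq m\\ i\neq\ell}}\frac{n_i}{n_i+2},
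\qquad D:=\max\{D_1,\ldots,D_m\}.$$
As $x/(x+2)$ is strictly increasing for $x>0$, we have $D_\ell=D$ exactly when
$\Delta_\ell$ is a block of smallest size.

Given pairwise orthogonal subspaces $L_1,\ldots,L_k\subseteq T_pM^n$ of
dimensions $n_1,\ldots,n_k$, we take the components of $h$ in any orthonormal
basis such that $L_i$ is spanned by the $e_B$ with $B\in\Delta_i$. The partial
and full traces of $h$ are
$$t^A_i:=\sum_{B\in\Delta_i}h^A_{BB},\qquad t^A:=\sum_{i=1}^m t^A_i.$$
Note that $\sum_A(t^A)^2=n^2\|H\|^2$.

\begin{theorem}\label{main}
At every point $p$ of a Lagrangian submanifold $M^n$ of $\tilde M^n(4c)$, and
for all $L_1,\ldots,L_k$ as above,
\begin{equation}\label{ineq}
\tau-\sum_{i=1}^k\tau(L_i)\leq\frac{n^2}{2}\Big(1-\frac1D\Big)\|H\|^2+bc.
\end{equation}
In particular, the right hand side is an upper bound for
$\delta(n_1,\ldots,n_k)(p)$. Equality holds in \eqref{ineq} if and only if
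\begin{itemize}
\item[(a)] $h^A_{BC}=0$ whenever $A,B,C$ are distinct and do not all lie in one
block,
\item[(b)] $t^A_\ell=(n_i+2)h^A_{BB}$ whenever $A\in\Delta_\ell$,
$B\in\Delta_i$ and $i\neq\ell$,
\item[(c)] $t^A_\ell=0$ whenever $A\in\Delta_\ell$ and $\Delta_\ell$ is not a
block of smallest size.
\end{itemize}
\end{theorem}

\begin{proof}
We rewrite the left hand side, estimate it, and read off the equality case.

\smallskip
\noindent\emph{Step 1: The equation of Gauss.} The left hand side of
\eqref{ineq} is the sum of $K(e_B\wedge e_C)$ over the $b$ unordered pairs with
$B\not\sim C$. Summing \eqref{gauss} over ordered pairs, we get
$$2\Big(\tau-\sum_{i=1}^k\tau(L_i)-bc\Big)
=\sum_A\Big((t^A)^2-\sum_{i=1}^m(t^A_i)^2\Big)
-\sum_A\sum_{B\not\sim C}(h^A_{BC})^2.$$
In the last sum, the terms with $A=B$ add up to
$\sum_{B\not\sim C}(h^C_{BB})^2$ by the symmetry of $h$, and so do the terms
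with $A=C$. Let $S\geq0$ be the sum of the remaining terms, in which $A,B,C$
are distinct. Renaming indices, we find
\begin{equation}\label{identity}
2\Big(\tau-\sum_{i=1}^k\tau(L_i)-bc\Big)=n^2\|H\|^2-\sum_AQ_A-S,
\end{equation}
where, for $A\in\Delta_\ell$,
$$Q_A:=\sum_{i=1}^m(t^A_i)^2+2\sum_{i\neq\ell}\sum_{B\in\Delta_i}(h^A_{BB})^2.$$

\smallskip
\noindent\emph{Step 2: The estimate.} Let $A\in\Delta_\ell$. Lemma~\ref{cs}
with unit weights gives $\sum_{B\in\Delta_i}(h^A_{BB})^2\geq(t^A_i)^2/n_i$. We
insert this and use the lemma again, with $w_\ell=1$ and $w_i=n_i/(n_i+2)$ for
$i\neq\ell$:
\begin{equation}\label{chain}
Q_A\;\geq\;(t^A_\ell)^2+\sum_{i\neq\ell}\frac{n_i+2}{n_i}(t^A_i)^2
\;\geq\;\frac{(t^A)^2}{D_\ell}\;\geq\;\frac{(t^A)^2}{D}.
\end{equation}
Hence $\sum_AQ_A\geq n^2\|H\|^2/D$, and \eqref{ineq} follows from
\eqref{identity}.

\smallskip
\noindent\emph{Step 3: Equality.} Equality in \eqref{ineq} means that $S=0$ and
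that \eqref{chain} consists of equalities for every $A$. By the symmetry of
$h$, the condition $S=0$ is (a). By Lemma~\ref{cs}, the first two inequalities
in \eqref{chain} are equalities if and only if
$$h^A_{BB}=\frac{t^A_i}{n_i}\quad\text{and}\quad
t^A_\ell=\frac{n_i+2}{n_i}\,t^A_i
\qquad\text{for all } i\neq\ell,\ B\in\Delta_i,$$
which is equivalent to (b). In that case $t^A=D_\ell\,t^A_\ell$, so the third
is an equality if and only if $D_\ell=D$ or $t^A_\ell=0$. This is (c).
\end{proof}

\begin{remark}
Discarding only squares with three distinct indices, and then treating each
normal direction separately, is the reduction made in \cite{CDVV}. Passing to
the traces of blocks goes back to Chen's proof of \eqref{old} in \cite{C0}; see
also \cite{MM}. Indeed, the cruder estimate
$Q_A\geq\sum_i(t^A_i)^2\geq(t^A)^2/m$ gives exactly \eqref{old}. For
$n_\ell=1$, the bound $Q_A\geq(t^A)^2/D$ is equivalent to the one obtained from
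the sum of squares in \cite{CD,CD2}, where the numbers $n_i/(n_i+2)$ already
occur. What we add is the observation that this bound and those found by
determinants in \cite{CDVV} are all instances of \eqref{chain}.
\end{remark}

Evaluating $D$ turns Theorem~\ref{main} into Theorems 3.1 and 3.2 of
\cite{CDVV}. In the next statement, $i,j\in\{1,\ldots,k\}$,
$\alpha_i,\beta_i\in\Delta_i$ and $r,s\in\{N+1,\ldots,n\}$.

\begin{corollary}\label{cases}
A Lagrangian submanifold of $\tilde M^n(4c)$ satisfies \eqref{first} if $N<n$
and \eqref{second} if $N=n$. Let $L_1,\ldots,L_k$ minimize $\sum_i\tau(L_i)$ at
a point $p$. Then equality at $p$ is equivalent to \emph{(a)} together with the
following conditions, for all $i\neq j$ and $r\neq s$.
\begin{itemize}
\item If $N<n$:
$$h^{\alpha_i}_{\alpha_j\alpha_j}=h^{\alpha_i}_{rr}
=\sum_{\beta_i\in\Delta_i}h^{\alpha_i}_{\beta_i\beta_i}=0,\qquad
h^r_{rr}=3h^r_{ss}=(n_i+2)h^r_{\alpha_i\alpha_i}.$$
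\item If $N=n$:
$$\sum_{\alpha_j\in\Delta_j}h^{\beta_j}_{\alpha_j\alpha_j}
=(n_i+2)h^{\beta_j}_{\alpha_i\alpha_i},$$
and both sides vanish when $n_j\neq\min\{n_1,\ldots,n_k\}$.
\end{itemize}
\end{corollary}

\begin{proof}
If $N<n$, the smallest blocks are the $n-N$ blocks of size $1$, so
$$3D=3+(n-N-1)+3\sum_{i=1}^k\frac{n_i}{n_i+2}
=n-N+3k+2-6\sum_{i=1}^k\frac1{n_i+2},$$
and \eqref{ineq} gives \eqref{first}. Conditions (b) and (c) are the first
group of equations for $A=\alpha_i$ and the second group for $A=r$.

If $N=n$, then $m=k$ and $\Delta_1$ is a smallest block, so
$$D=1+\sum_{i=2}^k\frac{n_i}{n_i+2}=k-2\sum_{i=2}^k\frac1{n_i+2},$$
and \eqref{ineq} gives \eqref{second}. The stated conditions are (b) and (c)
for $A=\beta_j$.
\end{proof}

It remains to show that the bounds are attained.

\begin{theorem}\label{sharp}
For every tuple \eqref{tuple}, every complex space form $\tilde M^n(4c)$ and
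every $\rho\geq0$, there is a Lagrangian submanifold with a point at which
$\|H\|=\rho$ and equality holds in \eqref{first} if $N<n$, or in \eqref{second}
if $N=n$. In particular, neither coefficient of $\|H\|^2$ can be lowered.
\end{theorem}

\begin{proof}
Fix an index $A$ in a block $\Delta_\ell$ of smallest size and put
$\lambda:=n\rho/D$. By Lemma~\ref{exist}, there is a Lagrangian submanifold
such that, at some point,
$$h^A_{AA}=\lambda,\qquad
h^A_{BB}=h^B_{AB}=h^B_{BA}=\frac{\lambda}{n_i+2}
\quad(B\in\Delta_i,\ i\neq\ell),$$
and all other components are zero. Then $t^A_\ell=\lambda$ and $t^A=D\lambda$,
while $h^C_{BB}=0$ for all $B$ and all $C\neq A$. So $\|H\|=\rho$ and (a), (b),
(c) hold. The subspaces $L_i=\operatorname{span}\{e_B\mid B\in\Delta_i\}$,
$i=1,\ldots,k$, therefore give equality in \eqref{ineq}. Since \eqref{ineq}
holds for every other choice of subspaces as well, they realize the maximum
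which defines $\delta(n_1,\ldots,n_k)$.
\end{proof}

\end{document}
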